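\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The effective operator for Robin edge states]{A short derivation of the effective operator for Robin edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helffer and Kachmar compared all the negative eigenvalues of the planar semi-classical Robin Laplacian with those of an operator on the boundary. We prove their theorem, with smaller remainders, from an elementary inequality in one variable. We also give a short proof of the interior decay of the eigenfunctions in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: edge states up to zero energy}

Let $\Omega\subset\R^{\mathsf n}$ be a bounded domain with smooth boundary $\Gamma$ and outward unit normal $\nu$. For $h>0$, we consider
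\[
\mathcal T_h=-h^2\Delta\,,\qquad
\mathfrak D(\mathcal T_h)=\{u\in H^2(\Omega):\ \partial_\nu u=h^{-1/2}u\text{ on }\Gamma\}\,.
\]
We write $\lambda_n(\cdot)$ for the $n$-th min-max eigenvalue of an operator or of a quadratic form.

As $h\to0_+$, the bottom of the spectrum is governed by a Schr\"odinger operator on $\Gamma$ whose potential involves the curvature. This was proved for fixed $n$ by Pankrashkin--Popoff \cite{PP}. It was then proved uniformly for $\lambda_n(\mathcal T_h)\leq-\epsilon_0h$, with $\epsilon_0>0$ fixed, by Helffer--Kachmar--Raymond \cite{HKR} and Kachmar--Keraval--Raymond \cite{KPR}. In the plane, Helffer and Kachmar \cite{HK} reached the energy $0$ and included one more term of the potential. These proofs analyze the first two eigenvalues of a transverse operator, split each function along a transverse mode and its orthogonal complement, and estimate the resulting terms.

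We show that the theorem of \cite{HK} needs neither the spectral analysis nor the splitting. The transverse form is non-negative on the hyperplane of functions vanishing at the boundary. It therefore satisfies a reversed Cauchy--Schwarz inequality, and testing this inequality against one exponential gives the lower bound.

\subsection{Comparison with a boundary operator}

Assume that $\mathsf n=2$ and that $\Omega$ is simply connected. We identify $\Gamma$ with $\R/2L\Z$ by arc-length and denote its curvature by $\kappa$, so that $\kappa=1$ for the unit disc. For $c\in\R$, we define on $\Gamma$
\[
\mathcal M_h^c=-(h^{1/2}+ch)\frac{d^2}{ds^2}-\kappa(s)-\frac12h^{1/2}\kappa(s)^2+ch\,.
\]

\begin{theorem}\label{thm:main}
For every $\epsilon\geq0$, there are $c,h_0>0$ such that, if $h\in(0,h_0]$ and $\lambda_n(\mathcal T_h)<\epsilon h^2$, then
\begin{equation}\label{eq:main}
h^{3/2}\lambda_n(\mathcal M_h^{-c})\leq\lambda_n(\mathcal T_h)+h\leq h^{3/2}\lambda_n(\mathcal M_h^{c})\,.
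\end{equation}
The upper bound holds for all $n\geq1$.
\end{theorem}

This contains \cite[Thm.~5.1]{HK}. The operator $\mathcal L_h^c$ used there has $ch^{3/4}$ and $ch^{7/8}$ in place of our two terms $ch$, so that
\[
\mathcal L_h^{-c}\leq\mathcal M_h^{-c}\leq\mathcal M_h^{c}\leq\mathcal L_h^{c}\,.
\]
Moreover, \cite{HK} requires $\epsilon$ to lie below the second Neumann eigenvalue of $\Omega$, and its lower bound is truncated at $h$.\footnote{The upper bound printed in \cite[Thm.~5.1]{HK} is truncated too, at $\epsilon h^2$. This must be read as $h+\epsilon h^2$, as Theorem~\ref{thm:Fourier} shows, and it then repeats the hypothesis. We take that hypothesis to be $\lambda_n(\mathcal T_h)<\epsilon h^2$, as in the proof given in \cite{HK} and in \cite[Thm.~1.3]{HK}.}

Discarding the potential, we obtain the following form of \cite[Thm.~1.3]{HK}, where the remainder was $Ch^{3/2}(1+h^{3/4}\xi_n^2)$.

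\begin{theorem}\label{thm:Fourier}
Let $\xi_n=\pi\lfloor n/2\rfloor/L$. For every $\epsilon\geq0$, there are $C,h_0>0$ such that, if $h\in(0,h_0]$ and $\lambda_n(\mathcal T_h)<\epsilon h^2$, then
\[
\big|\lambda_n(\mathcal T_h)+h-h^2\xi_n^2\big|\leq Ch^{3/2}\,.
\]
\end{theorem}

For non-positive eigenvalues, Theorem~\ref{thm:Fourier} also follows from the uniform Dirichlet-to-Neumann estimate of Girouard--Karpukhin--Levitin--Polterovich \cite[\S4]{GKLP}. The error in that estimate is as large as the curvature term, so it does not give Theorem~\ref{thm:main}.

Our upper bound uses product trial functions, as do the works quoted above, and tangential derivatives are handled much as in \cite{KPR}. The simplification comes from Lemma~\ref{lem:key}. Its algebra is that of Temple's classical inequality \cite{T}, but we keep the conclusion as a rank one lower bound for the whole form, and apply it on each normal segment.

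\subsection{Interior decay}

Let now $\mathsf n\geq2$ be arbitrary. We denote by $d(x)$ the distance to $\Gamma$ and by $\lambda_1^D(\Omega)$ the first Dirichlet eigenvalue.

\begin{theorem}\label{thm:decay}
Let $p\geq1$ be an integer and $\epsilon<\lambda_1^D(\Omega)$. There is $C>0$ such that, if $h>0$, $w\leq\epsilon$, $\mathcal T_hu=h^2wu$ and $\|u\|_{L^2(\Gamma)}=1$, then
\begin{equation}\label{eq:decay}
|u(x)|\leq C\,d(x)^{-\mathsf n/2}\Big(\frac{h^{1/2}}{d(x)}\Big)^p\qquad(x\in\Omega)\,.
\end{equation}
\end{theorem}

For $w=0$ and $x$ in a compact subset of $\Omega$, this is due to Hislop--Lutzer \cite{HiLu}. See \cite{GT,WZ} for finer results when $w=0$. In \cite[Secs.~3.2--3.4]{HK}, the boundary pseudo-differential calculus gives \eqref{eq:decay} with the larger prefactors $d(x)^{1-\mathsf n}$ or $d(x)^{-\mathsf n}$, depending on the range of $w$.

The statement of \cite[Thm.~1.1]{HK} omits the prefactor, but it cannot be omitted in general. In the unit ball of $\R^3$, take $w=0$, $h=j^{-2}$ and the normalized zonal harmonic polynomial of degree $j$. At $x=(0,0,1-1/j)$ we have $d(x)=h^{1/2}$, whereas
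\[
u(x)=(1-1/j)^j\sqrt{(2j+1)/4\pi}\longrightarrow+\infty\,.
\]
In a region $d(x)\geq h^{1/2-\eta}$, with $\eta>0$ and $h\leq1$, the prefactor is absorbed by increasing $p$. We do not discuss the exponential estimate for analytic boundaries \cite[Thm.~1.2]{HK}.

\subsection*{Organization of the paper}
\begin{itemize}
\item[--] Sec.~\ref{sec:1d} contains the one dimensional inequality.
\item[--] In Sec.~\ref{sec:eff}, we integrate it along $\Gamma$ and obtain Theorems~\ref{thm:main} and~\ref{thm:Fourier}.
\item[--] Sec.~\ref{sec:decay}, which is independent of the other two, proves Theorem~\ref{thm:decay}.
\end{itemize}

\section{A one dimensional inequality}\label{sec:1d}

We set $\alpha=h^{-1/2}$ and $K=\epsilon+1$. In this section and the next, functions are real valued and $\alpha$ is large. Constants depend only on $\Omega$ and $\epsilon$.

Fix $\delta>0$, independent of $\alpha$, so small that $(s,t)\mapsto s-t\nu(s)$ is a diffeomorphism from $\Gamma\times[0,\delta]$ onto $\{x\in\overline\Omega: d(x)\leq\delta\}$, and that
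\[
\tfrac12\leq a(s,t):=1-t\kappa(s)\leq2\,,\qquad 2K\delta^2\leq1\,.
\]
For each $s$, we denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and the norm of $L^2((0,\delta);a\,dt)$, and we put
\[
q(v)=\|\partial_tv\|^2-\alpha v(0)^2\,,\qquad
\mathcal H=-\partial_t^2+\frac\kappa a\,\partial_t\,,\qquad
\mu=-\alpha^2-\alpha\kappa-\frac{\kappa^2}2\,.
\]

\subsection{Two explicit profiles}

Fix a smooth function $\chi(t)$ equal to $1$ near $0$ and to $0$ near $\delta$, and let
\[
\varphi=\sqrt{2\alpha}\,\chi(t)e^{-\alpha t}\,,\qquad
\psi=\alpha^{-2}(K-\mathcal H)\varphi\,,\qquad
g=\frac{\varphi}{\|\varphi\|}\,,\qquad
\tilde g=\frac{\psi}{\|\psi\|}\,.
\]
The profile $g$ will serve for the upper bound, and $\tilde g$ for the lower bound. Since $\partial_tg=-\alpha g$ at $t=0$, an integration by parts gives
\begin{equation}\label{eq:ibp}
q(v,g)=\langle v,\mathcal Hg\rangle\qquad\big(v\in H^1(0,\delta)\big)\,.
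\end{equation}

\begin{lemma}\label{lem:profiles}
Uniformly in $s$, the function $r=(\mathcal H-\mu)g$ satisfies
\begin{equation}\label{eq:res}
\|r\|=\mathcal O(1)\,,\qquad\langle r,g\rangle=\mathcal O(\alpha^{-1})\,,
\end{equation}
and, for $v\in\{g,\tilde g\}$,
\begin{equation}\label{eq:slow}
\|tv\|+\|\partial_sv\|=\mathcal O(\alpha^{-1})\,,\qquad
\|a^{\pm1}v\|=1+\mathcal O(\alpha^{-1})\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\varphi^{(j)}(t)|\leq C\alpha^{j+1/2}e^{-\alpha t}$ for $j\leq2$, and $\varphi''-\alpha^2\varphi$ is exponentially small. Also $\partial_s\varphi=0$ and $\partial_s\psi=-\alpha^{-2}\kappa'a^{-2}\varphi'$. Hence, for $v\in\{\varphi,\psi\}$,
\begin{gather*}
\|v\|=1+\mathcal O(\alpha^{-1})\,,\qquad\|tv\|+\|\partial_sv\|=\mathcal O(\alpha^{-1})\,,\\
\partial_s\|v\|^2=2\langle v,\partial_sv\rangle-\kappa'\int_0^\delta tv^2\,dt=\mathcal O(\alpha^{-1})\,.
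\end{gather*}
This gives the first part of \eqref{eq:slow}. The second follows from $|a^{\pm1}-1|\leq Ct$.

Since $\mathcal He^{-\alpha t}=-(\alpha^2+\alpha\kappa/a)e^{-\alpha t}$, we have, up to exponentially small errors,
\[
r=\kappa^2\Big(\frac12-\frac{\alpha t}a\Big)g\,,\qquad
\langle r,g\rangle=\kappa^2\int_0^\delta\Big(\frac12-\alpha t-\frac{\kappa t}2\Big)g^2\,dt\,.
\]
Now \eqref{eq:res} follows from \eqref{eq:slow} and $\int_0^\infty(\frac12-\alpha t)e^{-2\alpha t}\,dt=0$.
\end{proof}

\subsection{A reversed Cauchy--Schwarz inequality}

\begin{lemma}\label{lem:key}
There is $C>0$ such that, for all $s\in\Gamma$, $E\leq K$ and $v\in H^1(0,\delta)$,
\[
q(v)-E\|v\|^2\geq\big(\mu-E-C\alpha^{-1}\big)\langle v,\tilde g\rangle^2\,.
\]
\end{lemma}

\begin{proof}
Let $b(v)=q(v)-K\|v\|^2$. If $v(0)=0$, then $v(t)^2\leq t\int_0^\delta|v'|^2$, so $\|v\|^2\leq2\delta^2\|v'\|^2$ and $b(v)\geq0$.

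Put $m=K-\mu\sim\alpha^2$. The function $(K-\mathcal H)g=mg-r$ is a positive multiple of $\tilde g$. By \eqref{eq:ibp} and \eqref{eq:res}, we have for any $v$
\[
b(g)=-m+\langle r,g\rangle<0\,,\qquad
b(v,g)=-\|mg-r\|\,\langle v,\tilde g\rangle\,.
\]
The concave quadratic polynomial $z\mapsto b(v-zg)$ is non-negative at $z=v(0)/g(0)$. Its maximum, $b(v)-b(v,g)^2/b(g)$, is therefore non-negative. Using \eqref{eq:res} again, we get
\[
b(v)\geq\frac{b(v,g)^2}{b(g)}
=\frac{m^2+\mathcal O(\alpha)}{-m+\mathcal O(\alpha^{-1})}\,\langle v,\tilde g\rangle^2
\geq\big(-m-C\alpha^{-1}\big)\langle v,\tilde g\rangle^2\,.
\]
It remains to add $(K-E)\|v\|^2\geq(K-E)\langle v,\tilde g\rangle^2$.
\end{proof}

\section{Reduction to the boundary}\label{sec:eff}

\subsection{The quadratic forms}

The numbers $E_n=h^{-2}\lambda_n(\mathcal T_h)$ are the eigenvalues of the form $Q(u)=\int_\Omega|\nabla u|^2-\alpha\int_\Gamma u^2$ on $H^1(\Omega)$. With $\Omega'=\{x\in\Omega:d(x)>\delta\}$, we have for every $E\in\R$
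\begin{equation}\label{eq:Q}
\begin{aligned}
Q(u)-E\int_\Omega u^2={}&\int_\Gamma\Big(\|a^{-1}\partial_su\|^2+q(u)-E\|u\|^2\Big)ds\\
&+\int_{\Omega'}\big(|\nabla u|^2-Eu^2\big)dx\,.
\end{aligned}
\end{equation}
The form of $h^{-2}(-h+h^{3/2}\mathcal M_h^c)$, defined on $H^1(\Gamma)$, is
\[
\ell_c(f)=\int_\Gamma\Big((1+c\alpha^{-1})|f'|^2+(\mu+c\alpha^{-1})f^2\Big)ds\,.
\]
It increases with $c$, and \eqref{eq:main} reads $\lambda_n(\ell_{-c})\leq E_n\leq\lambda_n(\ell_c)$. The eigenvalues of $-d^2/ds^2$ are the $\xi_n^2$, so the min-max principle gives
\begin{equation}\label{eq:free}
\big|\lambda_n(\ell_c)+\alpha^2-(1+c\alpha^{-1})\xi_n^2\big|\leq C_0\alpha
\end{equation}
for $\alpha\geq\max(1,2|c|)$, with $C_0$ depending only on $\kappa$. We will use twice the inequality
\begin{equation}\label{eq:young}
(x+y)^2\leq(1+\alpha^{-1})x^2+(1+\alpha)y^2\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

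\subsubsection{Upper bound}
Given $f\in H^1(\Gamma)$, let $u=f(s)g(s,t)$, extended by $0$ to $\Omega'$. Then $\int_\Omega u^2=\int_\Gamma f^2$. By \eqref{eq:ibp} and Lemma~\ref{lem:profiles},
\[
q(u)\leq(\mu+C\alpha^{-1})f^2\,,\qquad
\|a^{-1}\partial_su\|\leq(1+C\alpha^{-1})|f'|+C\alpha^{-1}|f|\,.
\]
By \eqref{eq:Q} and \eqref{eq:young}, $Q(u)\leq\ell_c(f)$ for a suitable constant $c$. The min-max principle gives $E_n\leq\lambda_n(\ell_c)$ for all $n$.

\subsubsection{Lower bound for $E_n<0$}
Given $u\in H^1(\Omega)$, let $f(s)=\langle u(s,\cdot),\tilde g(s,\cdot)\rangle$. Then $f\in H^1(\Gamma)$ and
\[
f'=\langle a^{-1}\partial_su,\,a\tilde g\rangle+\langle u,\,\partial_s\tilde g-\kappa'a^{-1}t\tilde g\rangle\,.
\]
By \eqref{eq:slow}, $|f'|\leq(1+C\alpha^{-1})\|a^{-1}\partial_su\|+C\alpha^{-1}\|u\|$. Hence, by \eqref{eq:young},
\[
\|a^{-1}\partial_su\|^2\geq(1-C_1\alpha^{-1})|f'|^2-C_1\alpha^{-1}\|u\|^2\,.
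\]
Let $E\leq\epsilon$. We insert this bound in \eqref{eq:Q} and apply Lemma~\ref{lem:key} with $E+C_1\alpha^{-1}\leq K$ in place of $E$. This gives, with $c_0>0$ independent of $E$,
\begin{equation}\label{eq:lb}
Q(u)-E\int_\Omega u^2\geq\ell_{-c_0}(f)-E\int_\Gamma f^2+\int_{\Omega'}\big(|\nabla u|^2-Eu^2\big)dx\,.
\end{equation}

Let $U_n$ be the span of the first $n$ eigenfunctions of $\mathcal T_h$, and let $E_n<E<0$. For $u\in U_n\setminus\{0\}$, the left side of \eqref{eq:lb} is negative and the last integral is non-negative. Thus $\ell_{-c_0}(f)<E\int_\Gamma f^2$, and in particular $f\neq0$. The linear map $u\mapsto f$ is therefore injective on $U_n$, and the min-max principle gives $\lambda_n(\ell_{-c_0})<E$. Letting $E\downarrow E_n$, we obtain $\lambda_n(\ell_{-c_0})\leq E_n$.

At this point \cite[Thm.~5.1]{HK} is proved, since its truncated lower bound is trivial when $E_n\geq0$.

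\subsubsection{Lower bound for $0\leq E_n<\epsilon$}
Let $N$ be the number of Neumann eigenvalues of $\Omega'$ below $\epsilon$. It is finite and independent of $\alpha$. Take $E=\epsilon$ in \eqref{eq:lb}. The last integral is non-negative if $u|_{\Omega'}$ is orthogonal to the corresponding $N$ eigenfunctions. If $n>N$, the previous argument thus applies on a subspace of $U_n$ of dimension $n-N$, and gives $\lambda_{n-N}(\ell_{-c_0})<\epsilon$.

By \eqref{eq:free}, $\xi_{n-N}\leq\alpha+C$. As $\xi_n\leq\xi_{n-N}+\pi N/L$, we get $\xi_n^2\leq\alpha^2+C_2\alpha$, a bound which is obvious for $n\leq N$. For a fixed $c\geq C_0+C_2$ and large $\alpha$, \eqref{eq:free} now yields
\[
\lambda_n(\ell_{-c})\leq(1-c\alpha^{-1})(\alpha^2+C_2\alpha)-\alpha^2+C_0\alpha\leq0\leq E_n\,.
\]
Theorem~\ref{thm:main} follows by taking for $c$ the largest of the constants found in the three steps.\qed

\subsection{Proof of Theorem~\ref{thm:Fourier}}
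If $E_n<\epsilon$, Theorem~\ref{thm:main} and \eqref{eq:free} give
\[
|E_n+\alpha^2-\xi_n^2|\leq C_0\alpha+c\alpha^{-1}\xi_n^2\,.
\]
Since $E_n<\epsilon$, this forces $\xi_n^2\leq2\alpha^2$ for large $\alpha$. The right side is then $\mathcal O(\alpha)$, and we multiply by $h^2$.\qed

\section{Decay via Green's formula}\label{sec:decay}

As in \cite{HiLu,HK}, we apply the Dirichlet-to-Neumann map $p$ times. We start from a mollifier instead of a point mass, so that no estimate of the Poisson kernel is needed. We only use the standard regularity estimate \cite[Sec.~6.3.2]{Ev}
\begin{equation}\label{eq:reg}
\|\psi\|_{H^{m+2}(\Omega)}\leq C_m\|\Delta\psi\|_{H^m(\Omega)}\,,
\end{equation}
valid for integers $m\geq0$ and $\psi\in H_0^1(\Omega)$ with $\Delta\psi\in H^m(\Omega)$.

We may assume $\epsilon\geq0$. Let $A=-\Delta-w$, and let $R$ be its inverse with the Dirichlet condition. We use the customary norms for elliptic problems with a parameter \cite{AV},
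\[
\|\psi\|_{(m)}=\sum_{j=0}^mk^{m-j}\|\psi\|_{H^j(\Omega)}\,,\qquad k=(1+|w|)^{1/2}\,.
\]
In this section, constants are independent of $h$, $u$, $x$ and $w\leq\epsilon$.

\subsection{A uniform resolvent bound}

\begin{lemma}\label{lem:R}
For every integer $m\geq0$, $\|R\phi\|_{(m+2)}\leq C\|\phi\|_{(m)}$.
\end{lemma}

\begin{proof}
Let $\psi=R\phi$. Since $\lambda_1^D(\Omega)-w\geq k^2/C$, we have $k^2\|\psi\|_{L^2}\leq C\|\phi\|_{L^2}$. Together with $\int_\Omega|\nabla\psi|^2=\int_\Omega(\phi\psi+w\psi^2)$, this gives $k\|\psi\|_{(1)}\leq C\|\phi\|_{L^2}$. By \eqref{eq:reg} and $-\Delta\psi=\phi+w\psi$,
\[
\|\psi\|_{(m+2)}=k\|\psi\|_{(m+1)}+\|\psi\|_{H^{m+2}}\leq C\big(k\|\psi\|_{(m+1)}+\|\phi\|_{H^m}\big)\,.
\]
We conclude by induction on $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}

Let $X$ be a smooth vector field on $\overline\Omega$ equal to $\nu$ on $\Gamma$. Given $\phi\in C_c^\infty(\Omega)$, define
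\[
\psi_0=R\phi\,,\qquad\psi_{j+1}=X\psi_j-RAX\psi_j\,.
\]
Then $A\psi_{j+1}=0$ in $\Omega$ and $\psi_{j+1}=\partial_\nu\psi_j$ on $\Gamma$. By Lemma~\ref{lem:R}, $\|\psi_{j+1}\|_{(m)}\leq C\|\psi_j\|_{(m+1)}$ for $m\geq2$, and so $\|\psi_p\|_{(2)}\leq C\|\phi\|_{(p)}$.

Green's formula reads $\int_\Omega uA\psi=\int_\Gamma u\,(h^{-1/2}\psi-\partial_\nu\psi)$. Applied to $\psi_0,\dots,\psi_p$ in turn, it gives
\[
-\int_\Omega u\phi=\int_\Gamma u\,\partial_\nu\psi_0=h^{1/2}\int_\Gamma u\,\partial_\nu\psi_1=\dots=h^{p/2}\int_\Gamma u\,\partial_\nu\psi_p\,.
\]
By the trace theorem and $\|u\|_{L^2(\Gamma)}=1$,
\begin{equation}\label{eq:dual}
\Big|\int_\Omega u\phi\Big|\leq Ch^{p/2}\|\phi\|_{(p)}\,.
\end{equation}

Let $\rho=\gamma\,d(x)$, where $\gamma\in(0,1)$ is fixed so that $(1+\epsilon)\rho^2\leq1$ for all $x\in\Omega$. Fix a smooth radial function $\theta\geq0$ of integral $1$, supported in the unit ball, and take $\phi(y)=\rho^{-\mathsf n}\theta((y-x)/\rho)$. Then
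\begin{equation}\label{eq:moll}
\|\phi\|_{(p)}\leq C\rho^{-\mathsf n/2-p}(1+k\rho)^p\,.
\end{equation}
The spherical means about $x$ of $u(y)$ and of $u(x)\cosh\big(\sqrt{-w}\,(y_1-x_1)\big)$ are smooth radial solutions of $Av=0$ with the same value at $x$. They therefore coincide, and
\[
\int_\Omega u\phi=M\,u(x)\,,\qquad M=\int\theta(z)\cosh\big(\sqrt{-w}\,\rho z_1\big)\,dz\,.
\]
If $0\leq w\leq\epsilon$, then $k\rho\leq1$ and $M\geq\cos1$. If $w<0$, then $k\rho\leq1+\sqrt{-w}\,\rho$, and we use $\cosh y\geq(1+|y|^p)/C$. In both cases $M\geq(1+k\rho)^p/C$. Combining this with \eqref{eq:dual} and \eqref{eq:moll}, we get $|u(x)|\leq Ch^{p/2}\rho^{-\mathsf n/2-p}$, which is \eqref{eq:decay}.\qed

\end{document}
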